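# A short proof of well-posedness for a Keldysh-type equation and of the stability of accelerating transonic Euler–Poisson flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Duan and Xie proved that a class of Keldysh-type equations with $H^{m-1}$ coefficients is well posed in $H^m$ for $m\ge4$. They deduced the structural stability of smooth accelerating transonic solutions to the steady Euler–Poisson system. We give short proofs of both theorems. The linear theorem follows from one energy inequality and one commutator identity, with no singular perturbation, Galerkin scheme or extension past the exit. The nonlinear theorem follows from a single contraction, and it holds for every value of the momentum density.

## 1. Introduction

A steady flow that accelerates through the speed of sound is governed by an equation that changes from elliptic to hyperbolic type. The first part of this paper treats a linear equation of this kind, and the second part treats the Euler–Poisson system.

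Let $\Omega=(0,R)\times(-1,1)$, with entrance $\Gamma_0=\{x_1=0\}$, exit $\Gamma_R=\{x_1=R\}$ and wall $\Gamma_w=\{|x_2|=1\}$. Consider
$$
\begin{gathered}
\mathcal Lu:=a_{11}\partial_{11}u+2a_{12}\partial_{12}u+\partial_{22}u+a_1\partial_1u=f\quad\text{in }\Omega,\\
u=0\ \text{ on }\Gamma_0,\qquad \partial_2u=0\ \text{ on }\Gamma_w,
\end{gathered}\tag{1.1}
$$
where $\mathcal L$ is elliptic on $\Gamma_0$ and hyperbolic on $\Gamma_R$. The regularity of $u$ is controlled by the functions
$$
\mathcal K_l:=a_1+\tfrac{2l-3}{2}\,\partial_1a_{11}-\partial_2a_{12}.
$$

**Theorem 1.1** (Bae–Duan–Xie [1]). *Let $m\ge4$, and let $f$ and the coefficients belong to $H^{m-1}(\Omega)$ and be compatible with the wall. If $\mathcal K_1,\dots,\mathcal K_m$ are negative and $a_{12}$ is small, then (1.1) has a unique solution in $H^m(\Omega)$.*

The precise statement is Theorem 2.2. The proof in [1] follows the method of Kuz'min [7], as does the earlier work of Yuan and He [14]. One continues the coefficients past the exit until the operator is elliptic again, adds a term $\varepsilon\partial_{111}u$, solves the third-order problem by Galerkin's method, and estimates derivatives of each order uniformly in $\varepsilon$.

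We instead obtain a weak solution by duality and show directly that it is regular. For this we smooth it with $T=(1+\varepsilon\partial_1)^{-1}$. This operator averages only upstream, so nothing is needed beyond the exit. Its commutator with $\mathcal L$ is explicit. Since $2T-I$ is a contraction, the commutator moves the coefficient in the energy inequality only between $\mathcal K_k$ and $\mathcal K_{k+1}$, which are both negative.

The steady Euler–Poisson system has one-dimensional solutions that pass continuously through the sonic state (Luo–Xin [8]). The second theorem of [1] concerns their stability.

**Theorem 1.2** (Bae–Duan–Xie [1]). *A one-dimensional accelerating transonic solution with Mach number close to $1$ persists, as a classical solution, under small two-dimensional perturbations of the entrance data. Its sonic set remains a regular graph.*

The precise statement is Theorem 3.2. In [1] the momentum density $J$ must be small or large. This restriction arises from adding the energy identities for the flow and for the electric potential. We solve for the potential first, and Poincaré's inequality then shows that its effect on the flow is small for every $J$. We also replace the two nested Schauder iterations of [1] by one contraction. This is possible because the equations for the velocity involve the entropy $S$ only through $S$ and $\partial_2S$. For related transonic problems, see [11, 12, 13].

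Several ingredients are borrowed:

- The multiplier $e^{-\mu x_1}\partial_1u$ is that of [1, 14]. Its first-order form belongs to Friedrichs' theory [3], which is applied to transonic spiral flows in [13].
- The duality argument is Didenko's [2]; see also [9].
- Regularizing by a limited number of derivatives, so as to respect a threshold condition, is familiar from radial point estimates [5].
- Expressing the entropy through a stream function, with the help of extra regularity at the subsonic entrance, follows [1, 12].
- Contracting in a low norm on a ball of a high norm is the device of [6].

Section 2 proves the linear theorem. Section 3 states the nonlinear theorem, and Section 4 proves it. No result of [1] is used.

## 2. Well-posedness of the linear Keldysh problem

### 2.1. Main theorem

**Condition 2.1.** Let $m\ge4$ be an integer, and let $a_{11},a_{12},a_1,f\in H^{m-1}(\Omega)$. For some $\lambda>0$:

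(i) $\mathcal K_l\le-\lambda$ for $l=1,\dots,m$;

(ii) $\kappa_0:=\min_{\Gamma_0}(a_{11}-a_{12}^2)>0$ and $\max_{\Gamma_R}a_{11}<0$;

(iii) $4(m-1)\,\|\partial_1a_{12}\|_{L^\infty}\|a_{11}\|_{L^\infty}^{1/2}<\lambda$;

(iv) for $0\le k\le m-2$, we have on $\Gamma_w$ that $\partial_2^k(a_{11},a_1,f)=0$ if $k$ is odd, and $\partial_2^ka_{12}=0$ if $k$ is even.

**Theorem 2.2.** *Under Condition 2.1, problem (1.1) has a unique solution $u\in H^m(\Omega)$, and*
$$\|u\|_{H^m(\Omega)}\le C\|f\|_{H^{m-1}(\Omega)}.$$
*The constant depends only on $m,R,\lambda,\kappa_0$ and a bound for the $H^{m-1}$ norms of the coefficients.*

This contains [1, Theorem 2.4]. In place of (iii), that theorem assumes that $a_{12}$ is sufficiently small in $H^{m-1}$ and, when $m=4$, that $a_{11}$ is close to a $C^2$ function. The dependence on $\kappa_0$ appears in the proof given there.

The abridged statement in the introduction of [1] has to be read with the hypotheses of the precise one. For example, take $R=2$, $f=1$ and $\mathcal L=e^{x_2}((1-x_1)\partial_{11}-\partial_1)+\partial_{22}$, so that only (iv) fails. For a $C^3$ solution, $g=1-\partial_{22}u$ would equal $1$ on $\Gamma_0$ and satisfy $\partial_2g=g$ on $\Gamma_w$. This is impossible at a corner.

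We remove the wall by reflection. Put $\mathbb T=\mathbb R/4\mathbb Z$ and $Q=(0,R)\times\mathbb T$, and keep the names $\Gamma_0,\Gamma_R$ for the ends of $Q$. The words *even* and *odd* refer to the reflection $x_2\mapsto2-x_2$, which fixes $x_2=\pm1$. By (iv), the even extensions of $a_{11},a_1,f$ and the odd extension of $a_{12}$ belong to $H^{m-1}(Q)$.

We write $\|\cdot\|_k$ for the norm of $H^k(Q)$, and $|\cdot|_k$ for the $H^k(\mathbb T)$ norm of a function on $\mathbb T$ or of a trace on $\Gamma_0$.

**Proposition 2.3.** *Let $a_{11},a_{12},a_1\in H^{m-1}(Q)$ satisfy (i)–(iii), and let $f\in H^{m-1}(Q)$. There is a unique $u\in H^2(Q)$ with $\mathcal Lu=f$ and $u|_{\Gamma_0}=0$. With $C$ as in Theorem 2.2,*
$$\|u\|_m+|\nabla u|_{m-1}\le C\|f\|_{m-1}.$$

This implies Theorem 2.2. For the extended data the solution is even by uniqueness, so $\partial_2u=0$ on $\Gamma_w$. Conversely, the even extension of any $H^m$ solution of (1.1) lies in $H^2(Q)$.

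We use the following textbook facts; for the elliptic ones see [4, Chapter 8] and [10, Chapter 5].

**(S1)** $H^k(Q)$ embeds compactly in $W^{k-1,4}(Q)$, and $W^{1,4}(Q)\subset C^0(\overline Q)$. Let $s\ge2$. On $Q$ and on $\mathbb T$, composition with a smooth function maps bounded sets of $H^s$ to bounded sets, and $H^s\cdot H^k\subset H^k$ for $0\le k\le s$. If $X\subset Y\subset L^2$ and the first embedding is compact, then $\|w\|_Y\le\delta\|w\|_X+C_\delta\|w\|_{L^2}$ for every $\delta>0$ (Ehrling's inequality).

**(S2)** Let $\mathcal A$ be a uniformly elliptic second-order operator on $(0,\ell)\times\mathbb T$. Then $\|w\|_{H^2}\le C(\|\mathcal Aw\|_{L^2}+\|w\|_{L^2})$ for $w\in H^2\cap H_0^1$, where $C$ depends on $\ell$, the ellipticity and the $C^1$ norms of the coefficients. If $w\in H^1$ vanishes on $\Gamma_0$, and $\mathcal Aw$ and the coefficients are smooth, then $w$ is smooth on $[0,\ell)\times\mathbb T$.

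**(S3)** Let $c_0\ge0$ be smooth and $g\in H^k(Q)$. The problem $\Delta\phi-c_0\phi=g$, $\partial_1\phi|_{\Gamma_0}=0$, $\phi|_{\Gamma_R}=0$ has a unique solution, and $\|\phi\|_{k+2}\le C\|g\|_k$.

### 2.2. The energy inequality

For a vector field $U=(p,q)$ put
$$
\mathcal PU:=a_{11}\partial_1p+a_{12}(\partial_2p+\partial_1q)+\partial_2q+a_1p,\qquad \operatorname{curl}U:=\partial_1q-\partial_2p,
$$
so that $\mathcal P\nabla v=\mathcal Lv$. Given $\mu>0$, let $\langle g,h\rangle=\int_Qe^{-\mu x_1}gh\,dx$. The symbol $\|\cdot\|$ without a subscript denotes the corresponding norm.

**Lemma 2.4.** *Let the coefficients be Lipschitz, with $a_{11}\le0$ on $\Gamma_R$ and $\mu a_{11}\le\lambda$ in $Q$. If $U\in H^1(Q)$ and $q|_{\Gamma_0}=0$, then*
$$
-\big\langle(\mathcal K_1+\tfrac\lambda2)p,p\big\rangle+\tfrac\mu2\|q\|^2+\tfrac12\int_{\Gamma_0}a_{11}p^2
\le-\langle\mathcal PU,p\rangle+\langle\operatorname{curl}U,q+a_{12}p\rangle. \tag{2.1}
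$$

*Proof.* Multiply the identity
$$
p\,\mathcal PU-(q+a_{12}p)\operatorname{curl}U=\tfrac12\partial_1(a_{11}p^2-q^2)+\partial_2(a_{12}p^2+pq)+\mathcal K_1p^2
$$
by $-e^{-\mu x_1}$ and integrate. The term on $\Gamma_R$ is nonnegative. ∎

For the rest of this section we assume (i)–(iii) and take $\mu=\lambda/\|a_{11}\|_{L^\infty}$. With $U=\nabla v$, (2.1) and Poincaré's inequality give
$$
\|v\|_1^2\le-C\langle\mathcal Lv,\partial_1v\rangle\qquad\text{for }v\in H^2(Q)\text{ with }v|_{\Gamma_0}=0. \tag{2.2}
$$

### 2.3. Gaining one derivative

In this subsection the coefficients are smooth. Put
$$
\alpha:=\partial_1a_{11},\qquad \mathcal M:=\alpha\,\partial_1+2(\partial_1a_{12})\,\partial_2,\qquad \mathcal L_k:=\mathcal L+k\mathcal M .
$$
By Leibniz' rule, $\partial_1^k\mathcal L-\mathcal L_k\partial_1^k$ has order at most $k$. Moreover $[\partial_1,\mathcal L_k]=\mathcal M\partial_1+\mathcal R_k$, where $\mathcal R_k$ has order at most one.

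For $\varepsilon>0$ and $g\in L^2(Q)$, define
$$
Tg(x_1,x_2):=\frac1\varepsilon\int_0^{x_1}e^{-s/\varepsilon}g(x_1-s,x_2)\,ds .
$$
Then $(1+\varepsilon\partial_1)Tg=g$, and $Tg\to g$ in $L^2$ as $\varepsilon\to0$. If $g$ vanishes near $\Gamma_0$, so does $Tg$. If in addition $g\in H^1$, then $\nabla Tg=T\nabla g$.

Write $T=\frac12(I+\mathcal C)$. For $h=Tg$ we have $g=h+\varepsilon\partial_1h$ and $\mathcal Cg=h-\varepsilon\partial_1h$. Since $h|_{\Gamma_0}=0$ and the weight decreases,
$$\|g\|^2-\|\mathcal Cg\|^2=4\varepsilon\langle h,\partial_1h\rangle\ge0 .$$
Thus $\mathcal C$ and $T$ have norm at most $1$.

The function $\theta=|\alpha|^{1/2}$ is Hölder continuous with exponent $\frac12$. So the kernel of $[\mathcal C,\theta]=2[T,\theta]$ is $O(\varepsilon^{-1}s^{1/2}e^{-s/\varepsilon})$, and this operator has norm $O(\sqrt\varepsilon)$ by Young's inequality. Writing $\alpha p=\theta\cdot(\operatorname{sgn}\alpha)\theta p$ and moving the first factor across $\mathcal C$, we get
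$$
|\langle\mathcal C(\alpha p),p\rangle|\le\langle|\alpha|p,p\rangle+O(\sqrt\varepsilon)\|p\|^2. \tag{2.3}
$$

**Lemma 2.5.** *Let $1\le k\le m-1$. Let $v\in H^1(Q)$ vanish near $\Gamma_0$, and put $z=\partial_1v$. If $\mathcal L_kz\in L^2(Q)$, then $z\in H^1(Q)$ and*
$$\|z\|_1\le C(\lambda,\mu,R)\,\|\mathcal L_kz\|_0 .$$

*Proof.* Let $w\in L^2$ vanish near $\Gamma_0$, and put $w_\varepsilon=Tw$. Since $\varepsilon\partial_1w_\varepsilon=w-w_\varepsilon$, we have, as distributions,
$$
(1+\varepsilon\partial_1)\mathcal L_jw_\varepsilon=\mathcal L_jw+\mathcal M(w-w_\varepsilon)+\varepsilon\mathcal R_jw_\varepsilon . \tag{2.4}
$$
The operator $1+\varepsilon\partial_1$ is injective on distributions that vanish near $\Gamma_0$. Hence, whenever the right side of (2.4) lies in $L^2$, its image under $T$ is $\mathcal L_jw_\varepsilon$.

**Step 1.** We claim that (2.1) holds for $U=\nabla w$ if $w\in H^1$ vanishes near $\Gamma_0$ and $\mathcal Lw\in L^2$. Indeed, $w_\varepsilon\to w$ in $H^1$, so (2.4) with $j=0$ shows that $\mathcal Lw_\varepsilon\to\mathcal Lw$ in $L^2$. Also $\partial_1w_\varepsilon=(w-w_\varepsilon)/\varepsilon\in H^1$, and then $\mathcal Lw_\varepsilon\in L^2$ gives $\partial_{22}w_\varepsilon\in L^2$. Thus $w_\varepsilon\in H^2$. Apply (2.1) to $\nabla w_\varepsilon$ and let $\varepsilon\to0$.

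**Step 2.** The function $z_\varepsilon=Tz=(v-Tv)/\varepsilon$ belongs to $H^1$. Write $(p,q)=\nabla z_\varepsilon$. By (2.4) with $j=k-1$,
$$
\mathcal Lz_\varepsilon+\big(k-\tfrac12+\tfrac12\mathcal C\big)\mathcal Mz_\varepsilon=T\big(\mathcal L_kz+\varepsilon\mathcal R_{k-1}z_\varepsilon\big)=:F_\varepsilon .
$$
So Step 1 applies to $z_\varepsilon$. Together with (2.3), it gives
$$
\begin{aligned}
-\big\langle\big(\mathcal K_1+(k-\tfrac12)\alpha&+\tfrac12|\alpha|+\tfrac\lambda2\big)p,p\big\rangle+\tfrac\mu2\|q\|^2\\
&\le\|F_\varepsilon\|\|p\|+2k\|\partial_1a_{12}\|_{L^\infty}\|p\|\|q\|+O(\sqrt\varepsilon)\|p\|^2 .
\end{aligned}
$$
Since $\mathcal K_l=\mathcal K_1+(l-1)\alpha$,
$$\mathcal K_1+(k-\tfrac12)\alpha+\tfrac12|\alpha|=\max\{\mathcal K_k,\mathcal K_{k+1}\}\le-\lambda .$$
By (iii), $2k\|\partial_1a_{12}\|_{L^\infty}\le\frac12\sqrt{\lambda\mu}$. Therefore
$$
\tfrac\lambda4\|p\|^2+\tfrac\mu4\|q\|^2\le\|\mathcal L_kz\|\,\|p\|+O(\sqrt\varepsilon)\|z_\varepsilon\|_1^2 .
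$$
By Poincaré's inequality the last term is absorbed for small $\varepsilon$. Then $\|z_\varepsilon\|_1\le C(\lambda,\mu,R)\|\mathcal L_kz\|_0$, and the lemma follows because $z_\varepsilon\to z$ in $L^2$. ∎

### 2.4. Proof of Proposition 2.3

Uniqueness follows from (2.2). In Steps 1–3, $f$ and the coefficients are smooth, but the constants $C$ depend only on the quantities listed in Theorem 2.2.

**Step 1. A weak solution.** Let $H=\{w\in H^1(Q):w|_{\Gamma_0}=0\}$. For $\varphi\in C_c^\infty(Q)$, define $\ell_\varphi\in H^*$ by letting $\ell_\varphi(w)$ be the value of the distribution $\mathcal Lw$ at $\varphi$. Take
$$v=\int_0^{x_1}e^{\mu t}\varphi(t,x_2)\,dt.$$
Then $\ell_\varphi(v)=\langle\mathcal Lv,\partial_1v\rangle$, so (2.2) gives $\|\varphi\|_0\le\|v\|_1\le C\|\ell_\varphi\|_{H^*}$. Hence $\ell_\varphi\mapsto\int_Qf\varphi$ is a well-defined bounded functional on a subspace of $H^*$. By the Hahn–Banach theorem it is represented by some $u\in H$. This means that $\mathcal Lu=f$.

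**Step 2. Regularity.** Fix $r>0$, depending only on $\kappa_0$ and the $C^1$ norms of the coefficients, such that $a_{11}-a_{12}^2\ge\kappa_0/2$ for $x_1\le3r$. By (S2), $u$ is smooth for $0\le x_1<3r$. Let $\zeta(x_1)$ be a smooth function that vanishes near $0$ and equals $1$ for $x_1\ge r$. Then $\mathcal L(\zeta u)$ is smooth on $\overline Q$.

Suppose that $u\in H^k$, where $1\le k\le m-1$. Then $\mathcal L_k\partial_1^k(\zeta u)\in L^2$, so Lemma 2.5 with $v=\partial_1^{k-1}(\zeta u)$ gives $\partial_1^ku\in H^1$. For a multi-index $\tau$, differentiating the equation gives
$$
(a_{11}\partial_{11}+2a_{12}\partial_{12}+\partial_{22})\,\partial^\tau u=g_\tau, \tag{2.5}
$$
where $g_\tau$ involves derivatives of $u$ of order at most $|\tau|+1$. Take $|\tau|=k-1$ and solve for $\partial_{22}\partial^\tau u$. Induction on the number of $x_2$-derivatives shows that $u\in H^{k+1}$. Thus $u\in H^m(Q)$.

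**Step 3. The estimate.** Expand $\partial^\tau\mathcal Lw$ for $|\tau|\le m-1$. Consider a term in which at least two derivatives fall on $a_{11}$ or $a_{12}$, or at least one falls on $a_1$. It contains at most $m-1$ derivatives of $w$.

If the coefficient carries at most $m-2$ derivatives, we estimate both factors in $L^4$. If it carries $m-1$, then $w$ carries at most two, and we estimate the factors in $L^2$ and $L^\infty$. Since $m\ge4$, the $L^2$ norm of the term is at most $C\|w\|_{W^{m-1,4}}$ in both cases. Consequently
$$
\|g_\tau\|_0\le C\big(\|f\|_{m-1}+\|u\|_{|\tau|+1}+\|u\|_{W^{m-1,4}}\big), \tag{2.6}
$$
$$
\|\mathcal L_{m-1}\partial_1^{m-1}w\|_0\le\|\mathcal Lw\|_{m-1}+C\|w\|_{W^{m-1,4}} . \tag{2.7}
$$

Put $Q'=Q\cap\{x_1<r\}$ and
$$A:=\|f\|_{m-1}+\|u\|_{H^m(Q')}+\|u\|_{W^{m-1,4}(Q)} .$$
By (S1), $\|\mathcal L(\zeta u)\|_{m-1}\le CA$. Lemma 2.5 and (2.7) with $w=\zeta u$ give $\|\partial_1^{m-1}u\|_1\le CA$. Repeating the induction of Step 2 with $|\tau|=m-2$, and using (2.6), we get $\|u\|_m\le CA$.

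Next take $|\tau|=m-1$, so that $\|g_\tau\|_0\le CA$. Let $\chi(x_1)$ be a smooth function equal to $1$ for $x_1\le r$ and to $0$ for $x_1\ge2r$. The function $\chi\partial_2^{m-1}u$ vanishes on $\Gamma_0$, so (2.5) and (S2) bound its $H^2$ norm by $CA$. On $Q'$ we can solve (2.5) for $\partial_{11}\partial^\tau u$. Induction on the number of $x_1$-derivatives now gives
$$\|u\|_m+\|u\|_{H^{m+1}(Q')}\le CA .$$
Ehrling's inequality absorbs the last two terms of $A$ into the left side, at the cost of $C\|u\|_0$. By (2.2), $\|u\|_0\le C\|f\|_0$. Hence
$$
\|u\|_m+\|u\|_{H^{m+1}(Q')}\le C\|f\|_{m-1}. \tag{2.8}
$$

**Step 4. General data.** Approximate $f$ and the coefficients by smooth functions in $H^{m-1}(Q)$, and hence in $C^1(\overline Q)$. The approximations eventually satisfy (i)–(iii) with slightly smaller $\lambda$ and $\kappa_0$. By (2.8), a subsequence of their solutions converges weakly. The limit solves the problem and satisfies (2.8). The bound for $|\nabla u|_{m-1}$ follows by taking traces from $Q'$. ∎

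To allow for vorticity, we record a first-order version.

**Corollary 2.6.** *Let the coefficients be as in Proposition 2.3, and let $f_1,f_2\in H^{m-1}(Q)$. There is a unique $U=(p,q)\in H^{m-1}(Q)$ with $\mathcal PU=f_1$, $\operatorname{curl}U=f_2$ and $q|_{\Gamma_0}=0$. It satisfies*
$$\|U\|_{m-1}+|U|_{m-1}\le C\|(f_1,f_2)\|_{m-1}.$$

*Proof.* Solve $\Delta\phi=f_2$ by (S3), and put $V=(-\partial_2\phi,\partial_1\phi)\in H^m(Q)$. Take $U=V+\nabla u$, where $u$ solves $\mathcal Lu=f_1-\mathcal PV$ by Proposition 2.3. Uniqueness follows from (2.1). ∎

## 3. Accelerating transonic solutions of the Euler–Poisson system

### 3.1. Preliminaries

Consider a gas with density $\rho>0$, velocity $\mathbf u=(u_1,u_2)$, pressure $S\rho^\gamma$ and electric potential $\Phi$, where $S>0$ and $\gamma>1$. The sound speed is $c=(\gamma S\rho^{\gamma-1})^{1/2}$, and the Mach number is $M=|\mathbf u|/c$. As in [1], we study flows with $u_1>0$ whose Bernoulli function equals $\Phi$. For these flows the steady Euler–Poisson system is
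$$
\begin{gathered}
\operatorname{div}(\rho\mathbf u)=0,\qquad \mathbf u\cdot\nabla S=0,\qquad \operatorname{curl}\mathbf u=\frac{\rho^{\gamma-1}\partial_2S}{(\gamma-1)u_1},\\
\tfrac12|\mathbf u|^2+\frac{c^2}{\gamma-1}=\Phi,\qquad \Delta\Phi=\rho-\bar\rho_I .
\end{gathered}\tag{3.1}
$$
Fix $J>0$, $S_0>0$ and $\zeta_0>1$. Put $u_s=(\gamma S_0J^{\gamma-1})^{1/(\gamma+1)}$ and $\bar\rho_I=J/(\zeta_0u_s)$. A one-dimensional solution has
$$\bar{\mathbf u}=(\bar u(x_1),0),\qquad \bar\rho=J/\bar u,\qquad S=S_0,\qquad \bar\Phi=\tfrac12\bar u^2+\frac{\bar c^2}{\gamma-1}.$$
With $\kappa=\bar u/u_s$ and $\nu=\bar u'/\bar u$, we have $\bar M^2=\kappa^{\gamma+1}$. The equations for $\bar u$ and $\bar E=\bar\Phi'$ are
$$
\bar E=\nu(\bar u^2-\bar c^2),\qquad \bar E'=J/\bar u-\bar\rho_I. \tag{3.2}
$$
The accelerating trajectory through the sonic state $(u_s,0)$ is
$$
\bar E=\operatorname{sgn}(\kappa-1)\sqrt{2Ju_s\mathcal F(\kappa)},\qquad \mathcal F(\kappa)=\int_1^\kappa\Big(1-\frac t{\zeta_0}\Big)\big(1-t^{-\gamma-1}\big)\,dt .
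$$
Along it, the first equation of (3.2) becomes
$$
\nu=\Big(\frac J{u_s^3}\Big)^{1/2}h(\kappa),\qquad h(\kappa):=\kappa^{\gamma-1}\left(\frac{2\mathcal F(\kappa)}{(\kappa^{\gamma+1}-1)^2}\right)^{1/2}, \tag{3.3}
$$
and the second follows by differentiating $\bar E^2$.

The function $\mathcal F$ is positive on $(0,\zeta_0]\setminus\{1\}$. At $1$ it has a double zero, with $\mathcal F''(1)=(\gamma+1)(1-1/\zeta_0)>0$. Thus $h$ is smooth and positive on $(0,\zeta_0]$, and it depends only on $\gamma$ and $\zeta_0$. Given $\bar u(0)=u_0\in(0,u_s)$, equation (3.3) therefore has a smooth increasing solution, which crosses $u_s$ at a point $x_1=l_s$. This is the *background solution* of [1].

### 3.2. Precise form of Theorem 1.2

Let $\Omega_L=(0,L)\times(-1,1)$, with exit $\Gamma_L$. We prescribe
$$
\begin{gathered}
u_2=w_{\rm en},\quad S=S_{\rm en},\quad \partial_1\Phi=E_{\rm en}\quad\text{on }\Gamma_0,\\
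u_2=\partial_2\Phi=0\quad\text{on }\Gamma_w,\qquad \Phi=\bar\Phi\quad\text{on }\Gamma_L .
\end{gathered}\tag{3.4}
$$
With $E_0=\bar E(0)$, the size of the perturbation is
$$
\sigma:=\|S_{\rm en}-S_0\|_{C^m([-1,1])}+\|E_{\rm en}-E_0\|_{C^m([-1,1])}+\|w_{\rm en}\|_{C^{m+1}([-1,1])}.
$$

**Condition 3.1.** At $x_2=\pm1$, we have $S_{\rm en}^{(k)}=E_{\rm en}^{(k)}=0$ for odd $k<m$, and $w_{\rm en}^{(k)}=0$ for even $k$ with $0\le k\le m$.

**Theorem 3.2.** *Given $\gamma>1$ and $\zeta_0>1$, there is $d=d(\gamma,\zeta_0)\in(0,1)$ with the following property. Let $J>0$, $S_0>0$ and the integer $m\ge4$ be arbitrary, and let $u_0$ and $L$ satisfy*
$$
1-d\le\frac{u_0}{u_s}<1<\frac{\bar u(L)}{u_s}\le1+d. \tag{3.5}
$$
*Then there are $\bar\sigma,C>0$, depending only on $(\gamma,\zeta_0,J,S_0,u_0,L,m)$, such that the following holds. If Condition 3.1 is satisfied and $\sigma\le\bar\sigma$, then problem (3.1), (3.4) has exactly one solution with*
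$$
\|(\rho-\bar\rho,\mathbf u-\bar{\mathbf u})\|_{H^{m-1}(\Omega_L)}+\|(S-S_0,\Phi-\bar\Phi)\|_{H^m(\Omega_L)}\le C\sigma. \tag{3.6}
$$
*There is also a function $\mathfrak f_{\rm sn}:[-1,1]\to(0,L)$ such that $M-1$ has the sign of $x_1-\mathfrak f_{\rm sn}(x_2)$, and*
$$
\|\mathfrak f_{\rm sn}-l_s\|_{H^{m-2}((-1,1))}\le C\sigma. \tag{3.7}
$$

By (S1) the solution is classical, also across the sonic curve. The theorem contains [1, Theorem 3.5], where $J$ is small or large and $d$ depends on $J$ and $S_0$ as well.

**Remark 3.3.** Condition (3.5) does not force the nozzle to be short. If $S_0$ and the two ratios in (3.5) are fixed, (3.3) shows that $L$ is proportional to $J^{(\gamma-2)/(\gamma+1)}$. So arbitrarily long nozzles are covered whenever $\gamma\ne2$.

## 4. Proof of Theorem 3.2

We work on $Q=(0,L)\times\mathbb T$. Extend $S_{\rm en}$ and $E_{\rm en}$ evenly and $w_{\rm en}$ oddly. By Condition 3.1,
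$$|(S_{\rm en}-S_0,\,E_{\rm en}-E_0,\,w_{\rm en})|_m\le C\sigma .$$
We assume $\sigma\le S_0/2$ throughout.

### 4.1. The linear problem for the iteration

The unknown is $Z=(U,\Psi)$, where $U=(p,q)=\mathbf u-\bar{\mathbf u}$ and $\Psi=\Phi-\bar\Phi$. We call $Z$ a *state* if $p$ and $\Psi$ are even, $q$ is odd, and $\|Z\|_{W^{1,\infty}(Q)}\le\eta$. Here $\eta>0$ is a small constant depending on the background solution and on $m$. We use the norms
$$[Z]_k:=\|U\|_{k-1}+|U|_{k-1}+\|\Psi\|_k,\qquad k=1\text{ or }m .$$
By (S1), $\|Z\|_{W^{1,\infty}}\le C[Z]_m$.

A state determines $c^2=(\gamma-1)(\Phi-\frac12|\mathbf u|^2)$ and $n:=c^{2/(\gamma-1)}$. The Bernoulli law in (3.1) then reads
$$\rho=n\,(\gamma S)^{-1/(\gamma-1)}. \tag{4.1}$$
So the first two equations of (3.1) are equivalent to $\operatorname{div}(n\mathbf u)=0$ and $\mathbf u\cdot\nabla S=0$.

*The entropy.* For any state, define
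$$
\vartheta:=-1+2\,\frac{\int_{-1}^{x_2}(nu_1)(x_1,t)\,dt}{\int_{-1}^{1}(nu_1)(x_1,t)\,dt},\qquad \vartheta_0:=\vartheta(0,\cdot),\qquad Y:=\vartheta_0^{-1}\circ\vartheta,\qquad S^Z:=S_{\rm en}\circ Y .
$$
For small $\eta$ we have $\frac12\le\partial_2\vartheta\le2$. The functions $\vartheta-x_2$ and $Y-x_2$ are periodic and odd, so $S^Z$ is an even function on $Q$.

Suppose that $Z\in C^1(\overline{\Omega_L})$ and $\operatorname{div}(n\mathbf u)=0$. Then the denominator in $\vartheta$ is constant, and $\nabla\vartheta$ is a constant multiple of $n(-u_2,u_1)$. The level curve of $\vartheta$ through a point $x$ is therefore the streamline issuing from $(0,Y(x))$. Hence $S^Z$ is the unique $C^1$ solution of $\mathbf u\cdot\nabla S=0$ with $S|_{\Gamma_0}=S_{\rm en}$.

*The continuity equation.* Multiply $\operatorname{div}(n\mathbf u)=0$ by $c^2/(n(c^2-u_2^2))$. This gives
$$a_{11}\partial_1p+a_{12}(\partial_2p+\partial_1q)+\partial_2q+N=0,$$
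where
$$
a_{11}=\frac{c^2-u_1^2}{c^2-u_2^2},\qquad a_{12}=-\frac{u_1u_2}{c^2-u_2^2},\qquad N=\frac{(c^2-u_1^2)\bar u'+\mathbf u\cdot\nabla\Phi}{c^2-u_2^2}.
$$
By (3.2), $N$ vanishes at $Z=0$, and its linear part is $a_1p+\mathcal B\Psi$ with
$$
a_1:=-\nu(1+\gamma\bar M^2),\qquad \mathcal B\Psi:=\frac{\bar u}{\bar c^2}\big(\partial_1\Psi+(\gamma-1)\nu\Psi\big).
$$
Let $\mathcal P^Z$ be the operator $\mathcal P$ with these coefficients $a_{11},a_{12},a_1$.

*The linear problem.* Given a state $\tilde Z$ and $F=(f_1,f_2,f_3)$, consider
$$
\begin{gathered}
\mathcal P^{\tilde Z}U+\mathcal B\Psi=f_1,\qquad \operatorname{curl}U=f_2,\qquad \Delta\Psi-\frac{\bar\rho}{\bar c^2}(\Psi-\bar up)=f_3\quad\text{in }Q,\\
q=w,\quad \partial_1\Psi=e\quad\text{on }\Gamma_0,\qquad \Psi=0\quad\text{on }\Gamma_L .
\end{gathered}\tag{4.2}
$$
For a state $Z$, take $S=S^Z$, define $\rho$ by (4.1), and put
$$
F^Z:=\Big(a_1p+\mathcal B\Psi-N,\ \ \frac{\rho^{\gamma-1}\partial_2S}{(\gamma-1)u_1},\ \ \rho-\bar\rho-\frac{\bar\rho}{\bar c^2}(\Psi-\bar up)\Big).
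$$
We denote by $\mathrm P(\tilde Z)$ the problem (4.2) with $F=F^{\tilde Z}$, $w=w_{\rm en}$ and $e=E_{\rm en}-E_0$. We have shown that, for classical solutions near the background, problem (3.1), (3.4) is equivalent to the following: $Z$ solves $\mathrm P(Z)$, $S=S^Z$, and $\rho$ is given by (4.1).

### 4.2. Well-posedness of (4.2)

At $\tilde Z=0$ we have $a_{11}=1-\bar M^2$, $a_{12}=0$ and $\partial_1a_{11}=-(\gamma+1)\nu\bar M^2$. Hence
$$
\mathcal K_l=-\nu\Big(1+\Big[\frac{\gamma-1}2+(l-1)(\gamma+1)\Big]\bar M^2\Big)<-\nu\qquad(l\ge1).
$$
Put $\lambda:=\min_{[0,L]}\nu>0$. If $\eta$ is small, then for every state $\tilde Z$ the coefficients of $\mathcal P^{\tilde Z}$ satisfy $a_{11}\le1$ and (i)–(iii) of Condition 2.1, with $\kappa_0$ bounded below.

**Proposition 4.1.** *There is $d=d(\gamma,\zeta_0)$ such that, under (3.5), the following hold for every state $\tilde Z$.*

*(a) If $U\in H^1$ and $\Psi\in H^2$ solve (4.2) with $w=e=0$, then $[Z]_1\le C\|F\|_0$.*

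*(b) If $[\tilde Z]_m\le1$ and the right side below is finite, then (4.2) has a unique solution, and*
$$[Z]_m\le C\big(\|(f_1,f_2)\|_{m-1}+\|f_3\|_{m-2}+|(w,e)|_m\big).$$

*Proof.* (a) Let $d\le\min\{\frac13,\zeta_0-1\}$, and let $C_0$ denote constants that depend only on $\gamma$ and $\zeta_0$. By (3.3) and (3.5), the quantities $\bar u/u_s$, $\bar c/u_s$, $\nu/\lambda$ and $Ju_s^{-3}/\lambda^2$ all lie between $1/C_0$ and $C_0$. Moreover,
$$
\lambda L\le\int_0^L\nu\,dx_1\le\log\frac{1+d}{1-d}\le\min\{3d,\log2\}. \tag{4.3}
$$
Multiply the equation for $\Psi$ by $-\Psi$ and integrate. Since $\|\Psi\|_0\le L\|\partial_1\Psi\|_0$, we get
$$
\|\nabla\Psi\|_0\le L\,\|J\bar c^{-2}p-f_3\|_0. \tag{4.4}
$$
Consequently
$$
\begin{aligned}
\|\mathcal B\Psi\|_0&\le C_0u_s^{-1}(1+\lambda L)\|\nabla\Psi\|_0\\
&\le C_0\lambda^2L\|p\|_0+C\|f_3\|_0\le C_0d\,\lambda\|p\|_0+C\|f_3\|_0 .
\end{aligned}
$$
We fix $d$ so that $C_0d\le\frac18$ in the last expression.

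Now apply (2.1) with $\mu=\lambda$. By (4.3) the weight lies between $\frac12$ and $1$, so
$$
\begin{aligned}
\tfrac\lambda2\|U\|^2+\tfrac12\int_{\Gamma_0}a_{11}p^2&\le\langle\mathcal B\Psi-f_1,p\rangle+\langle f_2,q+a_{12}p\rangle\\
&\le\tfrac\lambda4\|p\|^2+C\|F\|_0\|U\|_0 .
\end{aligned}
$$
This and (4.4) prove (a).

(b) Subtracting $w(x_2)$ from $q$ and $(x_1-L)e(x_2)$ from $\Psi$, we may assume that $w=e=0$. By (S3), the third equation determines $\Psi$ as an affine function of $p$, with
$$\|\Psi\|_m\le C(\|p\|_{m-2}+\|f_3\|_{m-2}).$$
By Corollary 2.6, the first two equations then take the form $U+KU=U_0$ in $H^{m-1}(Q)$. The linear operator $K$ is bounded from $H^{m-2}$ to $H^{m-1}$, so it is compact on $H^{m-1}$. By (a), $I+K$ is injective, and so it is invertible by the Fredholm alternative. The same two estimates give
$$[Z]_m\le C\big(\|(f_1,f_2)\|_{m-1}+\|f_3\|_{m-2}+\|p\|_{m-2}\big).$$
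Ehrling's inequality and (a) remove the last term. ∎

### 4.3. Estimates of the nonlinear terms

**Lemma 4.2.** *Let $Z,\hat Z$ be states, and let $0\le r\le1$.*

*(a) If $[Z]_m\le r$, then $\|(S^Z-S_0,\partial_2S^Z)\|_{m-1}\le C\sigma$ and $\|F^Z\|_{m-1}\le C(r^2+\sigma)$.*

*(b) If $Z$ and $\hat Z$ have $W^{1,\infty}$ norm at most $r$, then $\|F^Z-F^{\hat Z}\|_0\le C(r+\sigma)[Z-\hat Z]_1$.*

*Proof.* Put $G:=S_{\rm en}'/\vartheta_0'$, so that $\partial_2S^Z=(G\circ Y)\,\partial_2\vartheta$. Since $\frac14\le\partial_2Y\le4$, a change of variables gives
$$
\|g\circ Y\|_0\le C|g|_0\qquad\text{for }g\in L^2(\mathbb T). \tag{4.5}
$$

**Step 1. The entropy in the high norm.** Let $[Z]_m\le1$. By (S1), $\vartheta-x_2$ and $\partial_2\vartheta$ are bounded in $H^{m-1}(Q)$. The trace term in $[Z]_m$ ensures that $1/\vartheta_0'$ is bounded in $H^{m-1}(\mathbb T)$. We have
$$\nabla(g\circ Y)=\big((g'/\vartheta_0')\circ Y\big)\,\nabla\vartheta,$$
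and multiplication by $\nabla\vartheta\in H^{m-2}$ is bounded on $H^j$ for $j\le m-2$. Starting from (4.5), induction on $k$ gives $\|g\circ Y\|_k\le C|g|_k$ for $k\le m-1$. Taking $g=S_{\rm en}-S_0$ and $g=G$ proves the first bound in (a).

**Step 2. The entropy in the low norm.** Mark the quantities belonging to $\hat Z$ with a hat, and put $\delta=[Z-\hat Z]_1$. The formula for $\vartheta$ gives
$$\|\vartheta-\hat\vartheta\|_0+\|\partial_2(\vartheta-\hat\vartheta)\|_0+|\vartheta_0-\hat\vartheta_0|_1\le C\delta .$$
Since
$$\vartheta_0\circ Y-\vartheta_0\circ\hat Y=\vartheta-\hat\vartheta-(\vartheta_0-\hat\vartheta_0)\circ\hat Y,$$
(4.5) yields $\|Y-\hat Y\|_0\le C\delta$. The functions $S_{\rm en}-S_0$, $G$ and $\hat G$ have $W^{1,\infty}$ norm at most $C\sigma$, and $|G-\hat G|_0\le C\sigma\delta$. Using (4.5) once more, we obtain
$$\|S^Z-S^{\hat Z}\|_0+\|\partial_2(S^Z-S^{\hat Z})\|_0\le C\sigma\delta .$$
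Also, $S^Z-S_0$ and $\partial_2S^Z$ are bounded pointwise by $C\sigma$, for every state.

**Step 3. Conclusion.** The vector $F^Z$ is a smooth function of $x_1$, of $\xi=(U,\Psi,\nabla\Psi)$ and of $s=(S^Z-S_0,\partial_2S^Z)$. By construction, when $s=0$ it vanishes to second order at $\xi=0$. So it is a sum of terms $\xi_i\xi_j$ and $s_i$, each multiplied by a smooth function of $(x_1,\xi,s)$. Now (a) follows from Step 1 and (S1), and (b) follows from Step 2 and the mean value theorem. ∎

### 4.4. Well-posedness of the nonlinear problem

**Step 1. A difference estimate.** For $i=1,2$, let $Z_i=(U_i,\Psi_i)$ solve $\mathrm P(\tilde Z_i)$, with $\Psi_i\in H^2$. Assume that all four triples are states with $W^{1,\infty}$ norm at most $r\le1$. Then $Z_1-Z_2$ solves (4.2) with $\tilde Z=\tilde Z_1$, $w=e=0$ and
$$F=F^{\tilde Z_1}-F^{\tilde Z_2}-\big((\mathcal P^{\tilde Z_1}-\mathcal P^{\tilde Z_2})U_2,\,0,\,0\big).$$
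The last term has $L^2$ norm at most $Cr\|\tilde Z_1-\tilde Z_2\|_0$. By Proposition 4.1(a) and Lemma 4.2(b),
$$
[Z_1-Z_2]_1\le C(r+\sigma)\,[\tilde Z_1-\tilde Z_2]_1. \tag{4.6}
$$

**Step 2. Existence.** Let $B_r$ be the set of triples with the parities of a state and with $[Z]_m\le r$. For small $r$ its elements are states. The set $B_r$ is weakly compact for the norm $[\cdot]_m$, so it is complete in the metric $[\cdot]_1$.

For $\tilde Z\in B_r$, let $\mathcal T\tilde Z$ be the solution of $\mathrm P(\tilde Z)$. It has the right parities by uniqueness. Proposition 4.1(b) and Lemma 4.2(a) give
$$[\mathcal T\tilde Z]_m\le C_1(r^2+\sigma).$$
Take $r=2C_1\sigma$. If $\sigma$ is small, then $\mathcal T$ maps $B_r$ into itself, and it is a contraction by (4.6).

Let $Z$ be the fixed point, put $S=S^Z$, and define $\rho$ by (4.1). By §4.1 this solves (3.1), (3.4). Lemma 4.2(a) bounds $S-S_0$ and $\partial_2S$ in $H^{m-1}$ by $C\sigma$. The transport equation $\partial_1S=-(u_2/u_1)\partial_2S$ gives the same bound for $\partial_1S$. With (S1), this proves (3.6).

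**Step 3. Uniqueness.** Take any solution that satisfies (3.6), and extend $Z$ to $Q$ by parity. Because of the wall conditions, the extension has $\|Z\|_{W^{1,\infty}}\le C\sigma$ and $\Psi\in H^2(Q)$. For small $\sigma$ it is a state, and by §4.1 it solves $\mathrm P(Z)$. After decreasing $\bar\sigma$, (4.6) shows that any two such states coincide. The state determines $S$ and $\rho$.

**Step 4. The sonic interface.** The function $D=c^2-|\mathbf u|^2$ has the sign of $1-M$, and $\|D-\bar D\|_{m-1}\le C\sigma$. Here $\bar D=\bar c^2-\bar u^2$ has negative derivative and vanishes at $l_s\in(0,L)$. Since $H^{m-1}\subset C^1$, for small $\sigma$ we have $\partial_1D\le-1/C$, and the zero set of $D$ is a $C^1$ graph $x_1=\mathfrak f_{\rm sn}(x_2)$ with $\sup|\mathfrak f_{\rm sn}-l_s|\le C\sigma$.

Put $\beta=-\partial_2D/\partial_1D$ and $X=\partial_2+\beta\partial_1$. By (S1), $\|\beta\|_{m-2}\le C\sigma$, and $X$ is bounded from $H^k$ to $H^{k-1}$ for $1\le k\le m-2$. On the graph, $\beta$ equals $\mathfrak f_{\rm sn}'$ and $X$ is differentiation with respect to the parameter $x_2$. Hence, for $1\le j\le m-2$, the derivative $\mathfrak f_{\rm sn}^{(j)}$ is the trace of $X^{j-1}\beta$ on the graph. Its $L^2$ norm is at most $C\|X^{j-1}\beta\|_1\le C\sigma$. This proves (3.7) and completes the proof of Theorem 3.2. ∎
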